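\documentclass[11pt, letterpaper]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Supercharacter theories constructed from lattices of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews used the method of little groups to build supercharacter theories of $N\rtimes H$ when $N$ is abelian. We show that the splitting, the commutativity of $N$, and even the normal subgroup can be dispensed with: compatible supercharacter theories on a conjugation-stable lattice of sections of a finite group glue to a supercharacter theory of the group. For an arbitrary normal subgroup, we determine exactly when little groups produce a family of supercharacter theories closed under induction and restriction. As an application we treat the unipotent orthogonal, symplectic, and unitary groups in all dimensions and characteristics, which answers a question of Andrews about odd dimension.
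\end{abstract}
\maketitle

\section{Introduction}

A \emph{supercharacter theory}, in the sense of Diaconis--Isaacs \cite{DI}, replaces the character table of a finite group by a smaller table in which conjugacy classes and irreducible characters have been merged. The principal examples are unipotent. Algebra groups are treated in \cite{DI}. The unipotent orthogonal, symplectic, and unitary groups in odd characteristic are treated by Andr\'e--Neto \cite{AN}, Andrews \cite{And1}, and Andr\'e--Freitas--Neto \cite{AFN}.

\bigbreak

Several constructions assemble a supercharacter theory from smaller pieces. Hendrickson's $*$-product and $\Delta$-product \cite{Hen} combine a theory of a normal subgroup with a theory of a quotient. Aliniaeifard \cite{Ali} attaches a theory to each lattice of normal subgroups (see also \cite{AT}). Semidirect products are studied by Marberg \cite{Mar} for algebra groups and by Lang \cite{Lang} for two abelian factors. Panov \cite{Pan} constructs three theories of certain groups $N\rtimes H$ in which $N$ is an algebra group, using ordinary characters of subgroups of $H$.

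\bigbreak

Our starting point is \cite[Theorem 4.2]{And}. There $G=N\rtimes H$ with $N$ abelian, each $\psi\in\Irr(N)$ is given a little group $H_\psi$, and the supercharacters of $G$ are induced from products of $\psi$ with supercharacters of $H_\psi$. In \cite[Section 8]{And}, Andrews asks for a version in which the extension need not split and $\psi$ need not extend to its inertial subgroup. He suggests that it should recover the theories of $UO_{2n+1}(\F_q)$ and $UU_{2n+1}(\F_{q^2})$ from right ideal supercharacter theories.

\bigbreak

Our main result, Theorem~\ref{main}, does not mention a normal subgroup. Its input is a lattice of sections $K_x/M_x$ that are permuted by conjugation, each with a supercharacter theory. Its output is a supercharacter theory of $G$ with explicit superclasses and supercharacters. The constructions of Hendrickson, Aliniaeifard, Andrews, and Panov named above are special cases, and so is the Diaconis--Isaacs theory of an algebra group. For normal sections the theorem is a hybrid of \cite{Hen} and \cite{Ali}; what is new is that $G$ may move the sections.

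\bigbreak

We then develop the method of little groups for an arbitrary normal subgroup $N$. Theorem~\ref{little} gives necessary and sufficient conditions for it to yield theories of the intermediate subgroups that are closed under induction and restriction. It also shows that such a family always comes from little groups if it is defined on the inertial subgroups and is the ordinary theory on $N$. For a single theory of $G$ the corresponding statement is false (Example~\ref{ex48}). Theorem~\ref{extend} gives the criterion in the form used by Andrews. From it we obtain one construction for all the unipotent classical groups, characteristic two included, and we confirm his suggestion about odd dimension.

\bigbreak

Section~\ref{secsct} fixes notation. We prove the main result in Section~\ref{secmain} and turn to group extensions in Section~\ref{secext}. Algebra groups are considered in Section~\ref{secalg}, and the unipotent classical groups in Section~\ref{secother}.

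\section{Supercharacter theories}\label{secsct}

All groups are finite.

\begin{definition}[\cite{DI}]
A \emph{supercharacter theory} of $G$ consists of a partition of $G$ into \emph{superclasses} and equally many characters, the \emph{supercharacters}. Each supercharacter must be constant on each superclass, and each irreducible character must occur in exactly one supercharacter.
\end{definition}

The superclasses determine the supercharacters up to positive scalars, which we ignore.

\bigbreak

A function on a subgroup of $G$ is always extended by zero to $G$, and $1_X$ is the indicator function of $X$. We put ${}^gX=gXg^{-1}$ and $({}^g\alpha)(h)=\alpha(g^{-1}hg)$. The pointwise product is written $\alpha\beta$, and convolution is
\[
 (\alpha*\beta)(g)=\sum_{h\in G}\alpha(h)\beta(h^{-1}g).
\]
For a subgroup $K$ and $\chi\in\Irr(K)$ we have the convolution idempotents $e_K=1_K/|K|$ and $e_\chi=\chi(1)\chi/|K|$. Let $CF(K)$ be the space of class functions of $K$.

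\begin{lem}[\cite{DI,Hen}; see {\cite[Section 2]{And}}]\label{algebra}
Sending a supercharacter theory to the space of functions constant on its superclasses gives a bijection onto the subspaces of $CF(G)$ that contain $1_G$ and $1_{\{1\}}$ and are closed under both products. The primitive idempotents for the pointwise product are the indicator functions of the superclasses. Those for convolution are positive multiples of the supercharacters.
\end{lem}

We identify a theory with this subspace. If $M\trianglelefteq K\subseteq G$, a theory of the \emph{section} $K/M$ is regarded as a space of functions on $K$, by inflation. Its identity elements are then $1_K$ and $e_M$, and its superclasses are subsets of $K$.

\bigbreak

With these conventions $\Res_L^K\alpha=1_L\alpha$ and $\Ind_L^K\alpha=\frac1{|L|}\sum_{k\in K}{}^k\alpha$. Hence, if $L_i\subseteq K$, $\alpha_i\in CF(L_i)$, and $\sum_i\alpha_i$ is invariant under conjugation by $K$, then
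\begin{equation}\label{average}
 \sum_i\alpha_i=\sum_i\frac{|L_i|}{|K|}\Ind_{L_i}^K\alpha_i .
\end{equation}

\begin{definition}
Let $\cL$ be a set of subgroups of $G$ closed under conjugation. A family $(\cF_K)_{K\in\cL}$ of supercharacter theories is \emph{coherent} if conjugation, restriction, and induction map the spaces $\cF_K$ into one another.
\end{definition}

This is condition (L4) of \cite{And}.

\section{Supercharacter theories constructed from sections}\label{secmain}

In this section we prove the main result and compare it with earlier constructions.

\subsection{The construction}

A \emph{lattice of sections} of $G$ is a finite lattice $\cS$ on which $G$ acts by automorphisms, together with subgroups $M_x\trianglelefteq K_x\subseteq G$ for $x\in\cS$, such that
\begin{enumerate}
\item[(S1)] $K_{gx}={}^gK_x$ and $M_{gx}={}^gM_x$, and $K_x$ fixes $x$;
\item[(S2)] $K_{x\wedge y}=K_x\cap K_y$ and $K_{\hat1}=G$; and
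\item[(S3)] $M_{x\vee y}=M_xM_y$ and $M_{\hat0}=\{1\}$.
\end{enumerate}
Here $\hat0$ and $\hat1$ are the least and greatest elements of $\cS$, and $M_xM_y$ is the product set. By (S2), for each $g\in G$ there is a least $x$ with $g\in K_x$; call it $s(g)$. With $\mu$ the M\"obius function of $\cS$, define
\[
 \delta_w=1_{\{g\,\mid\, s(g)=w\}}\quad\text{and}\quad \epsilon_w=\sum_{x\ge w}\mu(w,x)\,e_{M_x}.
\]
The $\epsilon_w$ come from the idempotents of Solomon's M\"obius algebra \cite{Sol}. For lattices of normal subgroups, compare \cite{Ali,AT}.

\begin{lem}\label{idem}
The $\delta_w$ are orthogonal idempotents for the pointwise product, and the $\epsilon_w$ are orthogonal idempotents for convolution (some may be zero). We have ${}^g\delta_w=\delta_{gw}$, ${}^g\epsilon_w=\epsilon_{gw}$, and
\[
 1_{K_x}=\sum_{w\le x}\delta_w,\qquad e_{M_x}=\sum_{w\ge x}\epsilon_w .
\]
\end{lem}

\begin{proof}
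The claims about $\delta_w$ and about conjugation are immediate. The indicator functions $u_x$ of the sets $\{w\mid w\ge x\}$ form a basis of the algebra of functions on $\cS$, and $u_xu_y=u_{x\vee y}$. By (S3), $e_{M_x}*e_{M_y}=e_{M_{x\vee y}}$, so $u_x\mapsto e_{M_x}$ is an algebra homomorphism. By M\"obius inversion it sends $1_{\{w\}}$ to $\epsilon_w$, and the remaining claims follow.
\end{proof}

Equip each $K_x/M_x$ with a supercharacter theory $\cA_x$ in such a way that $\cA_{gx}={}^g\cA_x$. Let $E$ be the space of families $a=(a_x)_{x\in\cS}$ with $a_x\in\cA_x$ and $a_{gx}={}^ga_x$ for all $g\in G$. For $a\in E$ put
\[
 a^\uparrow_w=\sum_{x\ge w}a_x1_{K_w}\quad\text{and}\quad a^\downarrow_w=\sum_{x\le w}a_x*e_{M_w}.
\]
We call the theories $\cA_x$ \emph{compatible} if $a^\uparrow_w$ and $a^\downarrow_w$ lie in $\cA_w$ for all $a\in E$ and $w\in\cS$. In practice we check a stronger condition.

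\begin{lem}\label{strong}
The theories are compatible provided that, whenever $x\le y$,
\[
 \Res_{K_x}^{K_y}\cA_y\subseteq\cA_x\quad\text{and}\quad e_{M_y}*\Ind_{K_x}^{K_y}\cA_x\subseteq\cA_y .
\]
In particular, the ordinary character theories of the sections are compatible.
\end{lem}

\begin{proof}
The first inclusion gives $a_w^\uparrow\in\cA_w$. Since $K_w$ fixes $w$, the sum $\sum_{x\le w}a_x$ is $K_w$-invariant. Thus \eqref{average} and the second inclusion give $a_w^\downarrow\in\cA_w$.
\end{proof}

\begin{thm}\label{main}
Let $(\cA_x)$ be compatible supercharacter theories on a lattice of sections of $G$. Then
\[
 \cA=\sum_{x\in\cS}\Ind_{K_x}^G\cA_x
\]
is a supercharacter theory of $G$.
\begin{enumerate}
\item Its superclasses are the nonempty sets $\bigcup_{g\in G}{}^g\{h\in C\mid s(h)=w\}$, where $w\in\cS$ and $C$ is a superclass of $\cA_w$.
\item Its supercharacters are the nonzero functions $\sum_{g\in G}{}^g(\chi*\epsilon_w)$, where $w\in\cS$ and $\chi$ is a supercharacter of $\cA_w$.
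\end{enumerate}
Two pairs $(w,C)$, or two pairs $(w,\chi)$, give the same superclass or supercharacter only if they are conjugate.
\end{thm}

\begin{proof}
We first note that $\cA=\{\sum_xa_x\mid a\in E\}$. One inclusion is \eqref{average}. For the other, if $\alpha\in\cA_w$, then $a_x=\sum_{g:\,gw=x}{}^g\alpha$ defines an element of $E$ whose sum is $|K_w|\Ind_{K_w}^G\alpha$.

\bigbreak

By compatibility, $a\mapsto a^\uparrow$ and $a\mapsto a^\downarrow$ are linear maps from $E$ to $E$. If $w$ is maximal with $a_w\ne0$, then $a_w^\uparrow=a_w$; if $w$ is minimal with $a_w\neq 0$, then $a_w^\downarrow=a_w$. Both maps are therefore injective, hence bijective. Since $a_x=a_x1_{K_x}=a_x*e_{M_x}$, Lemma~\ref{idem} gives
\[
 \sum_xa_x=\sum_{w\le x}a_x\delta_w=\sum_wa_w^\uparrow\delta_w
 \quad\text{and}\quad
 \sum_xa_x=\sum_{x\le w}a_x*\epsilon_w=\sum_wa_w^\downarrow*\epsilon_w .
\]
It follows that $\cA$ is the image of $E$ under each of the maps
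\[
 \Phi(b)=\sum_wb_w\delta_w\quad\text{and}\quad\Psi(b)=\sum_wb_w*\epsilon_w .
\]

\bigbreak

Give $E$ the two products, taken componentwise. Then $\Phi$ is a homomorphism for the pointwise product. The function $b_w$ is supported on $K_w$, and conjugation by $K_w$ fixes $\epsilon_w$, so $b_w*\epsilon_w=\epsilon_w*b_w$. Hence $\Psi$ is a homomorphism for convolution. Thus $\cA$ is closed under both products. It contains $\sum_w\delta_w=1_G$ and $\sum_w\epsilon_w=1_{\{1\}}$, so it is a supercharacter theory by Lemma~\ref{algebra}.

\bigbreak

Under either product, $E$ is commutative and semisimple, and its primitive idempotents are the $G$-orbit sums of the primitive idempotents of $\bigoplus_w\cA_w$. A surjective homomorphism maps those outside its kernel bijectively onto the primitive idempotents of its image. Applying this to $\Phi$ and $\Psi$ proves the remaining statements.
\end{proof}

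The description simplifies when every $M_x$ lies in every $K_y$.

\begin{cor}\label{nested}
Suppose also that $M_{\hat1}\subseteq K_{\hat0}$. Then the superclass of $g$ is the union of the conjugates of its superclass in $\cA_{s(g)}$. The supercharacters are the characters $\Ind_{K_w}^G\chi$, where $\chi$ is a supercharacter of $\cA_w$ with $\chi*\epsilon_w\ne0$.
\end{cor}

\begin{proof}
Taking $a_x=1_{K_x}$, we find that $a_w^\downarrow=\sum_{x\le w}1_{K_x}$ lies in $\cA_w$. This function equals $1$ exactly on $\{g\mid s(g)=w\}$, which is therefore a union of superclasses of $\cA_w$.

Taking $a_x=e_{M_x}$, we find that $\cA_w$ contains
\[
 a_w^\uparrow=\sum_{x\ge w}e_{M_x}=\sum_{y\ge w}\big|\{x\mid w\le x\le y\}\big|\,\epsilon_y .
\]
Only $\epsilon_w$ has coefficient $1$, so $\epsilon_w$ is a convolution polynomial in $a^\uparrow_w$ without constant term. Hence $\epsilon_w\in\cA_w$, and $\chi*\epsilon_w$ is either $\chi$ or $0$.
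\end{proof}

\begin{remark}
In (S3) it is not enough that $M_x$ and $M_y$ generate $M_{x\vee y}$. In $G=A_5$, let $K_x=M_x$ run over $\{1\}$, $G$, and the Sylow $5$-subgroups. Then $\cA$ has dimension three and contains the indicator function of the elements of order five. The central characters take the four values $24,4,-6,0$ on that function, so $\cA$ is not closed under convolution.
\end{remark}

\subsection{Relationship to the star product and to semidirect products}

The two-element lattice with sections $N/\{1\}$ and $G/N$ gives the $*$-product. Replacing the first section by $M/\{1\}$, where $N\subseteq M\trianglelefteq G$, gives the $\Delta$-product of \cite{Hen}. Letting $K_x=M_x$ run over a lattice of normal subgroups gives the theories of \cite{Ali}.

\bigbreak

Now let $G=N\rtimes H$ with $N$ arbitrary. Let $\cC$ be a supercharacter theory of $N$ whose superclasses are permuted by $H$. Let $\cL$ be a sublattice of the subgroup lattice of $H$ that contains $\{1\}$ and $H$, is closed under conjugation by $H$, and carries a coherent family $(\cB_L)$. For $L\in\cL$, let $N_L$ be the smallest subgroup of $N$ that contains $[N,L]$ and is a union of superclasses.

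\begin{cor}\label{semidirect}
There is a supercharacter theory of $G$ in which the superclass of $nh$ is the union of the conjugates of $CN_LD$. Here $L$ is the smallest member of $\cL$ containing $h$, $C$ is the superclass of $n$ in $N$, and $D$ is the superclass of $h$ in $L$.
\end{cor}

\begin{proof}
The subgroup $N_LN_{L'}$ is the support of $e_{N_L}*e_{N_{L'}}\in\cC$, and $\langle L,L'\rangle$ centralizes the quotient of $N$ by it. Hence $N_{L\vee L'}=N_LN_{L'}$. So the groups $NL/N_L=(N/N_L)\times L$ form a lattice of sections, with $G$ acting on $\cL$ through $H$.

Give $NL/N_L$ the direct product theory, spanned by the functions $\gamma\times\beta$ with $\gamma\in e_{N_L}*\cC$ and $\beta\in\cB_L$. Its superclasses are the sets $CN_LD$. These theories are closed under restriction, and for $L\subseteq L'$ we have
\[
 e_{N_{L'}}*\Ind_{NL}^{NL'}(\gamma\times\beta)=(e_{N_{L'}}*\gamma)\times\Ind_L^{L'}\beta .
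\]
Now apply Lemma~\ref{strong} and Corollary~\ref{nested}.
\end{proof}

Panov's three theories \cite{Pan} are the case in which $\cL$ consists of all subgroups with their ordinary character theories, $N$ is an algebra group, and $\cC$ is given by one of his three two-sided actions.

\section{Supercharacter theories of group extensions}\label{secext}

\subsection{Little groups for an arbitrary normal subgroup}

Let $N\trianglelefteq G$. Let $\cL$ be a set of subgroups between $N$ and $G$ that contains both and is closed under intersection and conjugation. For each $\psi\in\Irr(N)$ choose $G_\psi\in\cL$ such that
\begin{enumerate}
\item[(G1)] $G_\psi$ lies in the inertial subgroup $I_G(\psi)$,
\item[(G2)] $G_{{}^g\psi}={}^gG_\psi$ for all $g\in G$, and
\item[(G3)] $G_{1_N}=G$.
\end{enumerate}
For $K\in\cL$ write $K_\psi=K\cap G_\psi$.

\bigbreak

Whenever $K\in\cL$ and $K\subseteq G_\psi$, choose a partition of the set of irreducible characters of $K$ lying over $\psi$. We require that conjugation respect these partitions, and that the trivial character of $K$ form a block. Let $\cB(K,\psi)$ be the span of the idempotents $\sum_{\chi\in X}e_\chi$, where $X$ runs over the blocks. This is a convolution algebra with identity $e_\psi$. For any $K\in\cL$ define
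\[
 \cV(K)=\sum_{\psi\in\Irr(N)}\Ind_{K_\psi}^K\cB(K_\psi,\psi).
\]
We will often use the fact that, for $\xi\in\Irr(N)$,
\begin{equation}\label{coset}
 e_\xi*(\gamma\theta)=\gamma\,(e_\xi*\theta)\quad\text{if $\gamma$ is constant on the cosets of $N$.}
\end{equation}

\begin{lem}\label{component}
Let $K\in\cL$.
\begin{enumerate}
\item A function $\theta\in CF(K)$ lies in $\cV(K)$ if and only if $e_\xi*\theta\in\cB(K_\xi,\xi)$ for all $\xi\in\Irr(N)$.
\item If $\cV(K)$ is closed under the pointwise product, then it is a supercharacter theory of $K$. Its supercharacters are the characters $\Ind_{K_\psi}^K\sum_{\chi\in X}\chi(1)\chi$, where $X$ is a block for $(K_\psi,\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
The $e_\xi$ are orthogonal idempotents with sum $1_{\{1\}}$. Hence $\sum_\xi\cB(K_\xi,\xi)$ is a direct sum of convolution algebras. These are permuted by $K$, and $\cV(K)$ is the space of fixed points. This proves (1). It also shows that $\cV(K)$ is a convolution algebra containing $1_{\{1\}}$ and $1_K$, whose primitive idempotents are the $K$-orbit sums of the idempotents $\sum_{\chi\in X}e_\chi$. Now (2) follows from Lemma~\ref{algebra}.
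\end{proof}

\begin{thm}\label{little}
The spaces $\cV(K)$ form a coherent family of supercharacter theories if and only if the following hold for all $K,L\in\cL$ and $\psi,\varphi,\xi\in\Irr(N)$.
\begin{enumerate}
\item[(B1)] If $L\subseteq K\subseteq G_\psi$, then restriction and induction map $\cB(K,\psi)$ and $\cB(L,\psi)$ into each other.
\item[(B2)] If $K\subseteq G_\psi\cap G_\varphi$, $\alpha\in\cB(K,\psi)$, and $\beta\in\cB(K,\varphi)$, then $e_\xi*(\alpha\beta)\in\cB(K_\xi,\xi)$.
\end{enumerate}
If $G_\psi=I_G(\psi)$ for all $\psi$, then every coherent family $(\cF_K)_{K\in\cL}$ with $\cF_N=CF(N)$ arises in this way from exactly one choice of partitions.
\end{thm}

\begin{proof}
If $K\subseteq G_\psi$, then Lemma~\ref{component} shows that
\begin{equation}\label{recover}
 \cB(K,\psi)=\{\theta\in\cV(K)\mid e_\psi*\theta=\theta\}.
\end{equation}
Convolution with $e_\psi$ commutes with restriction and induction between members of $\cL$ inside $G_\psi$. So coherence implies (B1). Closure of $\cV(K)$ under the pointwise product implies (B2), again by Lemma~\ref{component}.

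\bigbreak

Conversely, assume (B1) and (B2), and let $L\subseteq K$. For $\theta\in\cV(K)$, equation \eqref{coset} shows that $e_\xi*\Res_L^K\theta$ is the restriction of $e_\xi*\theta$ from $K_\xi$ to $L_\xi$. Thus $\Res_L^K\theta\in\cV(L)$. Inducing from $L_\psi$ to $K$ by way of $K_\psi$ shows that $\Ind_L^K\cV(L)\subseteq\cV(K)$. Finally, for $\theta,\theta'\in\cV(K)$ write
\[
 \theta\theta'=\sum_{\psi,\varphi}(e_\psi*\theta)(e_\varphi*\theta').
\]
The $(\psi,\varphi)$ term is unchanged if both factors are restricted to $K_\psi\cap K_\varphi$. It therefore lies in $\cV(K_\psi\cap K_\varphi)$, by (B1), (B2), and Lemma~\ref{component}. By \eqref{average}, $\theta\theta'\in\cV(K)$.

\bigbreak

For the last statement, suppose that $K\subseteq I_G(\psi)$. Then $e_\psi$ is a multiple of $\Ind_N^K\psi$, so it lies in $\cF_K$. We may therefore define the partitions by $\cB(K,\psi)=e_\psi*\cF_K$. Closure under induction gives $\cV(K)\subseteq\cF_K$ for every $K\in\cL$.

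Now let $\theta\in\cF_K$. As $\theta$ is a class function, $e_\xi*\theta=e_\xi*\theta*e_\xi$. This function is supported on $K_\xi$, because $e_\xi*1_{\{k\}}*e_\xi=0$ when ${}^k\xi\ne\xi$. By \eqref{coset} it equals $e_\xi*\Res_{K_\xi}^K\theta$, which lies in $\cB(K_\xi,\xi)$. Hence $\theta\in\cV(K)$. Uniqueness follows from \eqref{recover}.
\end{proof}

To describe the superclasses we add the analogue of condition (H4) of \cite{And}.
\begin{enumerate}
\item[(G4)] $G_\psi\cap G_\varphi\subseteq G_\xi$ for every irreducible constituent $\xi$ of $\psi\varphi$.
\end{enumerate}
This holds, for instance, if $N$ is abelian and $G_\psi=I_G(\psi)$. For $K\in\cL$ put
\[
 \Omega_K=\{\psi\mid K\subseteq G_\psi\},\qquad N_K=\bigcap_{\psi\in\Omega_K}\ker\psi,\qquad \cA_K=\bigoplus_{\psi\in\Omega_K}\cB(K,\psi).
\]

\begin{prop}\label{classes}
Assume (G4), (B1), and (B2). Then the groups $K/N_K$ form a lattice of sections, the $\cA_K$ are compatible supercharacter theories on them, and Theorem~\ref{main} produces $\cV(G)$. The superclass of $g$ is the union of the conjugates of its superclass in $\cA_K$, where $K$ is the smallest member of $\cL$ containing $g$.
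\end{prop}

\begin{proof}
The sum of the members of $\Omega_K$ is a faithful character of $N/N_K$. Every irreducible character of $N/N_K$ occurs in a power of it, by the Burnside--Brauer theorem \cite[Theorem 4.3]{Isa}. So (G4) gives $\Omega_K=\Irr(N/N_K)$. Since $\Omega_{K\vee L}=\Omega_K\cap\Omega_L$, we get $N_{K\vee L}=N_KN_L$. Also $N_N=\{1\}$, and (S1) and (S2) are clear.

The space $\cA_K$ is a convolution algebra with identity $e_{N_K}$, and it contains $1_K$. In (B2), the function $e_\xi*(\alpha\beta)$ vanishes unless $\xi$ occurs in $\psi\varphi$, and in that case $K_\xi=K$. So $\cA_K$ is a supercharacter theory of $K/N_K$.

Let $L\subseteq K$. Restriction maps $\cA_K$ into $\cA_L$ by (B1). If $\alpha\in\cB(L,\psi)$, then $e_{N_K}*\Ind_L^K\alpha=\Ind_L^K(e_{N_K}*\alpha)$. This equals $\Ind_L^K\alpha\in\cB(K,\psi)$ if $\psi\in\Omega_K$, and is zero otherwise. Thus Lemma~\ref{strong} applies. By (B1) we have $\sum_K\Ind_K^G\cA_K=\cV(G)$, and Corollary~\ref{nested} gives the superclasses.
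\end{proof}

\subsection{Extendible characters}

Suppose now that each $\psi$ extends to a character $\widetilde\psi$ of $G_\psi$, with $\widetilde{{}^g\psi}={}^g\widetilde\psi$ and $\widetilde{1_N}=1_G$. No extension to $I_G(\psi)$ is assumed. Equip each $K/N$, for $K\in\cL$, with a supercharacter theory $\cB_K$ such that $\cB_{{}^gK}={}^g\cB_K$.

By Gallagher's theorem \cite[Corollary 6.17]{Isa}, if $K\subseteq G_\psi$ then multiplication by $\widetilde\psi$ is a bijection from $\Irr(K/N)$ to the irreducible characters of $K$ over $\psi$. We may thus take $\cB(K,\psi)=\widetilde\psi\,\cB_K$. Consider the following conditions.
\begin{enumerate}
\item[(E1)] The family $(\cB_K)$ is coherent.
\item[(E2)] $e_\xi*(\widetilde\psi\widetilde\varphi)\in\widetilde\xi\,\cB_{G_\psi\cap G_\varphi\cap G_\xi}$ for all $\psi,\varphi,\xi\in\Irr(N)$.
\end{enumerate}

\begin{thm}\label{extend}
If (E1) and (E2) hold, then (B1) and (B2) hold, so every $\cV(K)$ is a supercharacter theory. In particular,
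\[
 \big\{\Ind_{G_\psi}^G(\widetilde\psi\chi)\;\big|\;\psi\in\Irr(N),\ \chi\text{ a supercharacter of }G_\psi/N\big\}
\]
is the set of supercharacters of a supercharacter theory of $G$.

Conversely, suppose that each member of $\cL$ other than $N$ is an intersection of subgroups $G_\psi$. If every $\cV(K)$ is a supercharacter theory, then (E1) and (E2) hold.
\end{thm}

\begin{proof}
Condition (B1) follows from (E1), because $\Ind_L^K(\widetilde\psi\alpha)=\widetilde\psi\Ind_L^K\alpha$. For $K\subseteq G_\psi\cap G_\varphi$ and $\alpha,\beta\in\cB_K$, equation \eqref{coset} gives $e_\xi*(\widetilde\psi\alpha\,\widetilde\varphi\beta)=\alpha\beta\,(e_\xi*(\widetilde\psi\widetilde\varphi))$. This lies in $\widetilde\xi\,\cB_{K_\xi}$ by (E2) and (E1), which proves (B2).

\bigbreak

For the converse, first take $K=G_\psi\cap G_\varphi$. The restrictions of $\widetilde\psi$ and $\widetilde\varphi$ to $K$ lie in $\cV(K)$, hence so does their product. Lemma~\ref{component} now gives (E2).

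Restriction to $N$ and induction from $N$ respect the spaces $\cB_K$, since $\cB_N=\mathbb{C}1_N$. Every other inclusion in $\cL$ is a composite of inclusions $K_\psi\subseteq K$, so it suffices to prove (E1) for these. Let $\theta=\sum_\varphi1_K\widetilde\varphi$, summed over the $K$-orbit of $\psi$; then $\theta\in\cV(K)$. For $\beta\in\cB_K\subseteq\cV(K)$ we have
\[
 \widetilde\psi\Res_{K_\psi}^K\beta=e_\psi*(\theta\beta)\in\widetilde\psi\,\cB_{K_\psi},
\]
so $\Res_{K_\psi}^K\beta\in\cB_{K_\psi}$ by Gallagher's theorem.

Next, $e_N*(\overline{\widetilde\varphi}\,\widetilde\psi)$ is the character of $G_\varphi\cap G_\psi$ on a space of $N$-fixed vectors of dimension $\langle\varphi,\psi\rangle$. It is zero for $\varphi\ne\psi$ and is the trivial character for $\varphi=\psi$. Hence, for $\alpha\in\cB_{K_\psi}$,
\[
 e_N*\big(\overline\theta\,\Ind_{K_\psi}^K(\widetilde\psi\alpha)\big)=\Ind_{K_\psi}^K\big(\alpha\,(e_N*(\overline\theta\,\widetilde\psi))\big)=\Ind_{K_\psi}^K\alpha .
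\]
A supercharacter theory is closed under complex conjugation, so the left side lies in $e_N*\cV(K)=\cB_K$.
\end{proof}

\begin{remark}
When $N$ is abelian, (E2) says that $G_\psi\cap G_\varphi\subseteq G_{\psi\varphi}$ and that $\widetilde\psi\widetilde\varphi/\widetilde{\psi\varphi}$ is a superclass function of $(G_\psi\cap G_\varphi)/N$. If moreover $G=N\rtimes H$, $G_\psi=NH_\psi$, and $\widetilde\psi(nh)=\psi(n)$, then this ratio is $1$ and we recover \cite[Theorem 4.2]{And}. Proposition~\ref{classes} exhibits that theorem as a case of Theorem~\ref{main} and supplies its superclasses. The converse above shows that its hypotheses (L4) and (H4) are forced, on the intersections of the little groups, if the construction is to work in every member of $\cL$.
\end{remark}

Two examples mark the limits of these results. The first shows that the existence of the extensions $\widetilde\psi$ does not suffice.

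\begin{example}
Let $G$ be cyclic of order $9$, let $|N|=3$, and take $G_\psi=G$ for all $\psi$. Give $G/N$ the theory with two superclasses. The only linear character in this theory is trivial, so (E2) would force $\widetilde\psi^{\,3}=1_G$. But $\widetilde\psi$ is faithful when $\psi\ne1_N$. Thus no choice of extensions makes $\cV(G)$ a supercharacter theory.
\end{example}

The second shows that the last statement of Theorem~\ref{little} fails for a single theory of $G$, even when each conjugacy class of $G$ inside $N$ is a superclass.

\begin{example}\label{ex48}
Let $K=\F_4\oplus\F_4$, $G=K\rtimes\F_4^\times$, and $N=\F_4\oplus0$. The group $GL_2(\F_2)\supseteq\F_4^\times$ acts diagonally on $K$ by automorphisms, so its orbits form a supercharacter theory of $K$. Let $\cA$ be the $*$-product of this theory with any theory of $G/K$. The conjugacy class $N\setminus\{0\}$ is a superclass, as are
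\[
 X=\{(0,v)\mid v\ne0\}\quad\text{and}\quad Y=\{(v,v)\mid v\ne0\}.
\]
Suppose that $\cA=\cV(G)$ for some data satisfying (B1) and (B2). For $\psi\ne1_N$, the function $e_\psi*1_X$ is nonzero at every point of $X$, and $I_G(\psi)=K$. So $G_\psi=K$, and $K\in\cL$. By coherence, $\cV(K)$ contains $1_X$, $1_Y$, and all functions on $N$. It then contains $(1_{\{(v,0)\}}*1_X)1_Y=1_{\{(v,v)\}}$ for $v\neq0$, and hence all functions on $K$. Inducing to $G$, we find that every superclass of $\cA$ in $K$ has at most three elements. But the six ordered $\F_2$-bases of $\F_4$ form a superclass.
\end{example}

\section{Supercharacter theories of algebra groups}\label{secalg}

Theorem~\ref{main} is already useful when the sections carry their ordinary character theories. Consider a partition of $G$ into left cosets of subgroups, and write $gP_g$ for the block containing $g$. Assume that $\{1\}$ is a block and that conjugation permutes the blocks. Thus $P_{hgh^{-1}}={}^hP_g$, and $g$ normalizes $P_g$. Schur rings of this kind over cyclic groups are studied in \cite{EP}. The next result shows that all such Schur rings come from lattices of sections.

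\begin{thm}\label{cosets}
The following are equivalent.
\begin{enumerate}
\item The functions constant on the blocks are closed under convolution.
\item $P_{gh}\subseteq P_gP_h$ for all $g,h\in G$.
\item There is a lattice of sections with $P_g=M_{s(g)}$ for all $g\in G$.
\end{enumerate}
In this case the class functions constant on the blocks form a supercharacter theory, namely the one obtained from the ordinary character theories of the sections.
\end{thm}

\begin{proof}
The function $1_{gP_g}*1_{hP_h}$ is a positive multiple of the indicator function of $gP_gP_hh$. If (1) holds, this set contains $ghP_{gh}$, so $P_{hg}={}^hP_{gh}\subseteq P_gP_h$. Taking inverses gives (2). If (3) holds and $w=s(g)\vee s(h)$, the same set is a coset of $M_w$ in $K_w$. It is a union of blocks, as $P_k\subseteq M_w$ for all $k\in K_w$. This gives (1).

\bigbreak

Assume (2). Then $P_{g^i}\subseteq P_g$ for $i\geq1$, so $P_{g^{-1}}=P_g$. Hence $P_h\subseteq P_gP_{gh}$ and $P_g\subseteq P_{gh}P_h$. The first inclusion and (2) give $P_gP_h=P_gP_{gh}$. This set is stable under right multiplication by $P_h$ and by $P_{gh}$, and so, by the second inclusion, also by $P_g$. Thus $P_gP_h$ is a subgroup.

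The products of the subgroups $P_g$ therefore form a lattice $\cS$ under inclusion, whose join is the product. For $x\in\cS$, put $M_x=x$ and $K_x=\{g\mid P_g\subseteq x\}$. By (2), $K_x$ is a subgroup. It normalizes $x$, since $x$ is generated by the $P_g$ with $g\in K_x$. It contains $x$, since $m\in P_g$ implies $P_m\subseteq P_{g^{-1}}P_{gm}=P_g$. Conditions (S1)--(S3) now follow from the definitions, and $s(g)=P_g$. This proves (3).

\bigbreak

Finally, if $g$ and $h$ lie in the same block, then $h\in K_{s(g)}$ and $g\in K_{s(h)}$, so $s(g)=s(h)$. By Theorem~\ref{main}, the superclass of $g$ is the union of the conjugates of $gP_g$.
\end{proof}

\begin{cor}\label{rings}
Let $J$ be a nilpotent ideal of a finite ring $A$, and let $G$ be a group with $1+J\subseteq G\subseteq A^\times$. There is a supercharacter theory of $G$ in which the superclass of $g$ is the union of the conjugates of $1+(g-1)(1+J)$.
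\end{cor}

\begin{proof}
These sets partition $G$, and they are the cosets $gP_g$ with $P_g=1+(g-1)J$. For right ideals $\mathfrak a,\mathfrak b\subseteq J$, the identity $1+a+b=(1+a(1+b)^{-1})(1+b)$ shows that $1+\mathfrak a+\mathfrak b=(1+\mathfrak a)(1+\mathfrak b)$. Condition (2) follows from $gh-1=(g-1)h+(h-1)$.
\end{proof}

For $G=1+J$ the superclasses are the sets $1+GyG$, so we obtain the theory of \cite{DI}. If $\mathfrak r$ is a right ideal of $J$, then $L=1+\mathfrak r$ is a union of blocks, and Theorem~\ref{cosets} applies to $L$ as well. The result is the \emph{right ideal supercharacter theory} of \cite[Proposition 5.2]{And}, with superclasses $1+LyG$. These theories form a coherent family, as shown in \cite[Section 5]{And}; indeed, conjugation, restriction, and induction all preserve constancy on the blocks.

\section{Supercharacter theories of unipotent groups of other types}\label{secother}

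\subsection{A construction in every characteristic}

Let $W$ be a finite-dimensional space over a finite field $\F$. Suppose that $W$ carries a nondegenerate alternating or Hermitian form $\langle\ ,\ \rangle$, or a quadratic form whose polar form $\langle\ ,\ \rangle$ is nondegenerate. (This omits only the odd-dimensional orthogonal groups in characteristic two, which are isomorphic to symplectic groups.) We write $z^\dagger$ for the adjoint of $z$. By Witt's theorem \cite[Theorem 7.4]{Tay}, every isometry between subspaces of $W$ extends to $W$.

\bigbreak

Fix a maximal totally singular subspace $V$ and a complete flag $0=V_0\subset\dots\subset V_n=V$. Define the algebra group $Q=1+\mathfrak q$ by
\[
 \mathfrak q=\{y\in\operatorname{End}(V^\perp)\mid yV^\perp\subseteq V\text{ and }yV_i\subseteq V_{i-1}\text{ for }1\le i\le n\}.
\]
Thus $Q=UT_n(\F)$ if $\dim W=2n$, and $Q=UT_{n+1}(\F)$ if $\dim W=2n+1$. The unipotent group $U$ consists of the isometries of $W$ that preserve $V^\perp$ and restrict to elements of $Q$. Every element of $Q$ is an isometry of $V^\perp$, so the restriction map $\pi:U\to Q$ is onto.

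The kernel of $\pi$ is $N=1+\mathfrak n$. Here $\mathfrak n$ is the additive group of maps $z$ with
\[
 zV^\perp=0,\qquad zW\subseteq V,\qquad z^\dagger=-z,
\]
and, in the orthogonal case, $\langle zw,w\rangle=0$ for all $w$. The map $z\mapsto1+z$ is an isomorphism, so $N$ is abelian.

\bigbreak

For a subspace $R\subseteq V$, let
\[
 U_R=\{u\in U\mid(u-1)V^\perp\subseteq R\}.
\]
Then $Q_R=\pi(U_R)$ is a right ideal subgroup of $Q$, and we give it the right ideal supercharacter theory. Each $u\in U_R$ preserves $R$ and induces an isometry $\rho_R(u)$ of $R^\perp/R$. This isometry lies in the group $N(R)$ of isometries fixing $V^\perp/R$ pointwise, which is the analogue of $N$ for $R^\perp/R$. Put
\[
 N_R=N\cap\ker\rho_R=\{1+z\in N\mid zR^\perp\subseteq R\}.
\]

\begin{lem}\label{split}
For subspaces $R,S\subseteq V$ we have $\rho_R(N)=N(R)$ and $N_{R+S}=N_RN_S$.
\end{lem}

\begin{proof}
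An element of $N(R)$ has the form $1+\bar z$ with $\bar z:R^\perp/V^\perp\to V/R$. Lift $\bar z$ to a map $z:R^\perp/V^\perp\to V$. Then $1+z$ is an isometry of $R^\perp$ fixing $V^\perp$ pointwise, and Witt's theorem extends it to an element of $N$.

Clearly $N_RN_S\subseteq N_{R+S}$. Using a basis adapted to $R$ and $S$, choose commuting projections $p$ and $p'$ of $W$ with kernels $R$ and $S$; then $p'p$ has kernel $R+S$. The projection $p^\dagger$ has image $R^\perp$, and $pV\subseteq V$. So $z\mapsto pzp^\dagger$ preserves $\mathfrak n$, and $1+z\in N_R$ exactly when $pzp^\dagger=0$. The same applies to $p'$ and $p'p$. If $1+z\in N_{R+S}$, it follows that $1+z-pzp^\dagger\in N_R$ and $1+pzp^\dagger\in N_S$. Their product is $1+z$.
\end{proof}

By Lemma~\ref{split}, each $\psi\in\Irr(N)$ determines a largest subspace $R(\psi)\subseteq V$ with $N_{R(\psi)}\subseteq\ker\psi$. The lemma also gives $U_R=N\ker\rho_R$. So for each $R\subseteq R(\psi)$, there is a unique extension $\psi_R$ of $\psi$ to $U_R$ that is trivial on $\ker\rho_R$. Define
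\[
 G_\psi=U_{R(\psi)}\quad\text{and}\quad\widetilde\psi=\psi_{R(\psi)}.
\]
For $u\in U$, put $y=\pi(u)-1$ and $R=yV^\perp$, and let
\[
 D(u)=\{v\in U_R\mid\pi(v)-1\in yQ\text{ and }\rho_R(v)=\rho_R(u)\}.
\]
These sets partition $U$ and are permuted by conjugation.

\begin{thm}\label{classical}
The characters $\Ind_{G_\psi}^U(\widetilde\psi\,(\chi\circ\pi))$, where $\psi\in\Irr(N)$ and $\chi$ is a right ideal supercharacter of $Q_{R(\psi)}$, are the supercharacters of a supercharacter theory of $U$. The superclass of $u$ is the union of the conjugates of $D(u)$.
\end{thm}

\begin{proof}
Let $\cL$ consist of the groups $U_R$. We have $U_0=N$, $U_V=U$, and $U_R\cap U_S=U_{R\cap S}$. All of our definitions commute with conjugation by $U$, and (G1)--(G3) hold. Condition (E1) was noted in Section~\ref{secalg}.

If $S\subseteq R\subseteq R(\psi)$, then $\ker\rho_S\subseteq\ker\rho_R$, so $\psi_R$ restricts to $\psi_S$. Take $S=R(\psi)\cap R(\varphi)$, which lies in $R(\psi\varphi)$. Then $G_\psi\cap G_\varphi=U_S\subseteq G_{\psi\varphi}$, and on this group
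\[
 \widetilde\psi\widetilde\varphi=\psi_S\varphi_S=(\psi\varphi)_S=\widetilde{\psi\varphi}.
\]
This proves (E2) and (G4), and Theorem~\ref{extend} gives the first statement.

\bigbreak

The smallest member of $\cL$ containing $u$ is $K=U_R$, where $R=yV^\perp$. We have $K\subseteq G_\psi$ exactly when $R\subseteq R(\psi)$, so $\Omega_K=\Irr(N/N_R)$. The characters $\psi_R$ with $\psi\in\Omega_K$ span the functions that factor through $\rho_R$. Hence the superclass of $u$ in $\cA_K$ is
\[
 \{v\in U_R\mid\pi(v)-1\in Q_RyQ\text{ and }\rho_R(v)=\rho_R(u)\}.
\]
As $N(R)$ is abelian, this is the union of the $U_R$-conjugates of $D(u)$. Now apply Proposition~\ref{classes}.
\end{proof}

\begin{cor}
Let $y\in\mathfrak q$ and $r=n-\operatorname{rank}y$. The superclasses of $U$ lying over $1+QyQ$ are in bijection with the orbits of $UT_r(\F)$, acting by congruence, on the $r\times r$ matrices that are symmetric, alternating, or skew-Hermitian, according as $U$ is symplectic, orthogonal, or unitary.
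\end{cor}

\begin{proof}
Let $R=yV^\perp$. By Lemma~\ref{split}, the sets $D(u)$ over $1+yQ$ correspond to the elements of $N(R)$. The superclasses in question thus correspond to the orbits on $N(R)$ of the stabilizer of $yQ$ in $U$. A basis of $V/R$ adapted to the induced flag identifies $N(R)$ with the stated group of matrices. The stabilizer acts by congruence, through its unitriangular action on $V/R$.

It remains to see that every unitriangular map of $V/R$ occurs. Choose a complement $C$ to $R$ in $V$ with $V_i=(V_i\cap R)\oplus(V_i\cap C)$ for all $i$. Let $h$ act by the given map on $C$, and by the identity on $R$ and on a complement to $V$ in $V^\perp$. Then $h\in Q$ and $hy=y$.
\end{proof}

\subsection{Relationship to the known theories}

Suppose that $\F$ has odd characteristic and $\dim W\in\{2n,2n+1\}$. Let $T$ be the unitriangular group of the complete flag formed by the $V_i$ and $V_i^\perp$, so that $U=\{u\in T\mid u^\dagger=u^{-1}\}$. The Cayley map $f(u)=2(u-1)(u+1)^{-1}$ is a bijection from $U$ to $\{x\in T-1\mid x^\dagger=-x\}$, and $T$ acts on this set by $g\cdot x=gxg^\dagger$. By \cite[Theorem 6.1]{And1}, the preimages of the $T$-orbits are the superclasses of a supercharacter theory of $U$. It is shown in \cite{And1} that in the orthogonal and symplectic cases this is the theory of Andr\'e--Neto.

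\begin{thm}\label{agree}
The theory of Theorem~\ref{classical} coincides with that of \cite{And1}. In particular, the supercharacter theories of $UO_{2n+1}(\F_q)$ and $UU_{2n+1}(\F_{q^2})$ are obtained by the method of little groups from right ideal supercharacter theories in $UT_{n+1}(\F)$.
\end{thm}

\begin{proof}
Let $B$ be the subgroup of $T$ fixing $V^\perp$ pointwise. Both $T$ and $U$ restrict onto $Q$, so $T=UB$. Fix $u\in U$, with $y$ and $R$ as above, and let $x=f(u)$. Since $U$ acts by conjugation, it suffices to show that
\begin{equation}\label{sandwich}
 B\cdot x\subseteq f(D(u))\subseteq T\cdot x .
\end{equation}
We have $x|_{V^\perp}\in yQ$, so $xV^\perp=R$. Also $x$ induces the Cayley transform of $\rho_R(u)$ on $R^\perp/R$. Therefore an element $x'\in f(U)$ lies in $f(D(u))$ if and only if
\begin{equation}\label{test}
 x'|_{V^\perp}\in(x|_{V^\perp})Q\quad\text{and}\quad(x'-x)R^\perp\subseteq R.
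\end{equation}

\bigbreak

The group $B^\dagger$ consists of the $t\in T$ with $(t-1)W\subseteq V$, and it restricts onto $Q$. For $g\in B$ we have $(g\cdot x)|_{V^\perp}=xg^\dagger|_{V^\perp}$, so these restrictions run over $(x|_{V^\perp})Q$. For $w,w'\in R^\perp$, write $g^\dagger w=w+v$ and $g^\dagger w'=w'+v'$ with $v,v'\in V$. Then
\[
 \langle(g\cdot x)w,w'\rangle=\langle xw,w'\rangle+\langle xv,w'+v'\rangle-\langle w,xv'\rangle=\langle xw,w'\rangle,
\]
because $xV\subseteq R$ and $V\subseteq R^\perp$. Thus $g\cdot x$ satisfies \eqref{test}, which proves the first inclusion in \eqref{sandwich}.

\bigbreak

Now let $x'\in f(D(u))$. By the previous paragraph, applied to $x'$, we may move $x'$ by an element of $B$ and assume that $z=x'-x$ vanishes on $V^\perp$. Let $p$ be a projection of $W$ onto $R$. Then \eqref{test} gives $(1-p)z(1-p)^\dagger=0$, and hence
\[
 z=c-c^\dagger,\quad\text{where}\quad c=pz-\tfrac12pzp^\dagger .
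\]
The map $c$ has image in $R=xV^\perp$. It vanishes on $V^\perp$, as $\ker p^\dagger=R^\perp\supseteq V^\perp$. So $c=xa$ for some $a$ with $aW\subseteq V^\perp$ and $aV^\perp=0$. Then $g=1+a^\dagger$ lies in $T$. Moreover $a^\dagger xa=0$, because $a^\dagger V=0$. Finally,
\[
 g\cdot x=x+xa+a^\dagger x=x+c-c^\dagger=x'. \qedhere
\]
\end{proof}

In even dimension this agreement is due to Andrews \cite[Theorem 6.2]{And}.

\section{Further directions}

Theorems~\ref{little} and~\ref{extend} characterize when the method succeeds on all members of $\cL$ at once. They do not classify the individual supercharacter theories of $G$ in which $N$ is a union of superclasses, and Example~\ref{ex48} shows that such a classification needs more than coherent little group data for $N$.

\bigbreak

Theorem~\ref{cosets} produces a supercharacter theory from a single inclusion, $P_{gh}\subseteq P_gP_h$. It would be interesting to find such coset partitions, with a combinatorial indexing set, for the maximal unipotent subgroups of the exceptional groups of Lie type.

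\end{document}
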